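# Simple 2-representations of Taft categories over arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paegelow classified the *regular* simple 2-representations of the Taft category with bottom cell apex, and predicted the answer without regularity. We prove that prediction. More generally, we classify all simple finitary 2-representations of the tensor category attached to any group datum $(G,g,\chi)$. The finite group $G$ may be nonabelian, and the characteristic may divide its order. For the bottom cell we also determine the image and the fibres of decategorification.

## 1. Introduction

### 1.1 Setting

Let $K$ be an algebraically closed field. A *group datum* consists of a finite group $G$ with identity $e$, a central element $g$, and a character $\chi:G\to K^\times$ such that $\zeta=\chi(g)$ has order $n\ge2$.

Let $\mathcal C=\mathcal C(G,g,\chi)$ be the category of finite-dimensional $G$-graded vector spaces with an operator $x$ of degree $g$ satisfying $x^n=0$. On tensor products,
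$$x(m\otimes m')=xm\otimes m'+\chi(|m|)\,m\otimes xm',$$
where $|m|$ is the degree of $m$. This is the category of modules over a Hopf algebra of dimension $n|G|$. It is the **Taft category** when $G=\langle g\rangle$ has order $n$.

In characteristic zero these are, up to tensor equivalence, the comodule categories of all finite-dimensional non-cosemisimple pointed Hopf algebras of finite corepresentation type [LL, CHYZ, Bi]. Our proofs do not use this fact.

A *2-representation* is an additive, idempotent complete, Hom-finite $K$-linear category with finitely many indecomposables and a bilinear action of $\mathcal C$. It is *simple* if it is nonzero and has no nonzero proper ideal stable under the action. We call a simple 2-representation *bottom* if all projective objects of $\mathcal C$ act by zero, and *upper* otherwise. These are the two possible apexes.

A *NIM-module* will mean a module over the split Grothendieck ring of $\mathcal C$ with a finite $\mathbb Z$-basis, on which objects act by nonnegative integer matrices, duals act by transposes, and projectives act by zero. It is *transitive* if it is indecomposable as a based module.

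### 1.2 Previous results

For the Taft category, Paegelow [P, Theorem 4] proved that the Grothendieck group gives a bijection between regular bottom 2-representations and regular transitive NIM-modules. "Regular" means that all $G$-orbits on the basis have the same size. Both sets are indexed by an ADET diagram of Coxeter number $n$ and a divisor of $n$. The last remark of [P, §7] predicts the non-regular classification, without proof. This work builds on the ADE classification for quantum $\mathfrak{sl}_2$ [KO, Os, EO2].

Upper 2-representations correspond to exact module categories. These were classified by Etingof and Ostrik for the Taft algebra [EO1, Theorem 4.10], and by Mombelli for abelian $G$ in characteristic zero [Mo]. Bichon classified the Galois objects, and hence the fibre functors, for general $G$ [Bi].

### 1.3 New results

Adjoin a central square root $s$ of $g$:
$$\Gamma=(G\times\mathbb Z)/\langle(g^{-1},2)\rangle=G\sqcup Gs.$$
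Let $p:\Gamma\to\mathbb Z/2$ be the homomorphism with kernel $G$. Choose $q$ with $q^2=\zeta$, requiring $q^n=1$ if $n$ is odd. Extend $\chi$ to $\Gamma$ by $\chi(s)=q$.

Choose square roots $r(a)$ of $\chi(a)$ that depend only on $\chi(a)$, with $r(e)=1$. If $\chi(\Gamma)$ has odd order, choose $r$ to be a character. Put
$$\varepsilon(a,b)=\frac{r(a)r(b)}{r(ab)}\in\{\pm1\},\qquad \omega(a,b,c)=\varepsilon(a,b)^{p(c)}.\tag{1}$$
Then $\omega$ is a 3-cocycle on $\Gamma$. It is invariant under conjugation and equals $1$ on $G$. For $H\le\Gamma$ let
$$\Psi(H)=\{\psi:H\times H\to K^\times\mid d\psi=\omega|_H\}/\text{coboundaries}.$$
This set is empty or a torsor over $H^2(H,K^\times)$.

A **triple** $(\Delta,H,\varphi)$ consists of

- an ADE diagram $\Delta$ of Coxeter number $n$;
- a subgroup $H\le\Gamma$;
- a homomorphism $\varphi:H\to\operatorname{Aut}\Delta$ such that $\varphi(h)$ interchanges the two classes of the bipartition of $\Delta$ exactly when $p(h)=1$.

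The group $G\times\operatorname{Aut}\Delta$ acts by conjugation on triples, and on quadruples $(\Delta,H,\varphi,\psi)$ with $\psi\in\Psi(H)$.

**Theorem A.** Equivalence classes of bottom 2-representations of $\mathcal C$ correspond bijectively to conjugacy classes of quadruples $(\Delta,H,\varphi,\psi)$. The 2-representation attached to a quadruple is semisimple, with $|G||\Delta|/|H|$ simple objects. Explicitly:

- If $n$ is even, then $H\le G$, the homomorphism $\varphi$ is arbitrary, and $\psi\in H^2(H,K^\times)$.
- If $n$ is odd, then $\Delta=A_{n-1}$, the subgroup $H\le\Gamma$ determines $\varphi$, and $\psi\in\Psi(H)$.

**Theorem B.** Isomorphism classes of transitive NIM-modules correspond bijectively to conjugacy classes of triples. Decategorification is the map that forgets $\psi$. In particular, a triple is categorifiable if and only if $\omega|_H$ is a coboundary.

Write $\tau(m)$ for the number of divisors of $m$.

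**Corollary C.** For the Taft category, the Grothendieck group gives a bijection between all bottom 2-representations and all transitive NIM-modules. Thus [P, Theorem 4] holds with "regular" deleted on both sides.

1. For odd $n$ there are $2\tau(n)$ classes, all regular.
2. For even $n$ the classes are indexed by $(\Delta,d,[\sigma])$. Here $\Delta$ is an ADE diagram of Coxeter number $n$, $d\mid n$, and $[\sigma]$ is a conjugacy class in $\operatorname{Aut}\Delta$ with $\sigma^{n/d}=1$. The class is regular exactly when $\sigma=1$.
3. There are $2$ classes for $n=2$ and $5$ for $n=4$. For even $n\ge6$ there are $2\tau(n)+2\tau(n/2)+c_n$, where $c_6=2$, $c_{12}=10$, $c_{18}=6$, $c_{30}=8$, and $c_n=0$ otherwise.

Part 2 is Paegelow's prediction. For example, for $n=12$ there are 30 classes, of which 18 are regular.

Theorem D in §7 lists the upper 2-representations for every group datum, which completes the classification. That section extends the method of [EO1]. The main new results are Theorems A and B.

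Their proof identifies the semisimplification of $\mathcal C$ with the even part of a product of a Temperley–Lieb fusion category and $\mathrm{Vec}_\Gamma^\omega$. Module categories then become twisted $\Gamma$-actions on disjoint unions of Dynkin diagrams. No case-by-case construction of algebra objects is needed.

## 2. Reduction to exact module categories

For an algebra $A$ in a finite tensor category $\mathcal D$, write $\mathcal D_A$ for its category of right modules. All abelian module categories are assumed finite. We use the following results, which hold in every characteristic.

**(F1)** [EO1, §3; EGNO, §§7.6, 7.10; DSS, §2]. An abelian $\mathcal D$-module category $\mathcal N$ whose action is right exact in each variable is equivalent to some $\mathcal D_A$. If $\mathcal N$ is exact, its projectives are injective. If moreover $L\in\mathcal N$ has a nonzero component in each indecomposable summand of $\mathcal N$, then $\underline{\operatorname{Hom}}(L,-)$ is an equivalence onto $\mathcal D_{\underline{\operatorname{End}}(L)}$. In particular, every object is then a quotient of some $Y\otimes L$.

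**(F2)** [CSZ]. If $A\neq0$ has no nonzero proper two-sided ideal, then $\mathcal D_A$ is exact.

**(F3)** [EO3, §2]. Suppose $\mathcal D$ is pivotal and the left and right dimensions of each indecomposable vanish simultaneously. Call a morphism *negligible* if none of its components between indecomposables of nonzero dimension is an isomorphism. Negligible morphisms form a tensor ideal. The quotient $\overline{\mathcal D}$ is a semisimple tensor category whose simple objects are the indecomposables of nonzero dimension.

If $M\ne0$ is an object of a simple 2-representation, then the morphisms factoring through objects $Z\otimes M$ form a nonzero stable ideal. Hence
$$\text{every object is a summand of some }Z\otimes M.\tag{2}$$

The next lemma is essentially known; compare [KMMZ, CSZ].

**Lemma 1.** The map $\mathcal N\mapsto\operatorname{proj}\mathcal N$ is a bijection, on equivalence classes, from indecomposable exact $\mathcal D$-module categories to simple 2-representations of $\mathcal D$ on which some projective acts nontrivially.

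*Proof.* Let $\mathcal M$ be such a 2-representation, and let $\mathcal N$ be the finite abelian category with $\operatorname{proj}\mathcal N=\mathcal M$. The action extends uniquely to an action on $\mathcal N$ by right exact functors.

By (2), each $Q\in\mathcal M$ is a summand of some $P\otimes M$ with $P$ projective. Tensoring with $P$ splits short exact sequences in $\mathcal D$, so $-\otimes Q$ is exact. Taking projective presentations, $-\otimes N$ is right exact for every $N\in\mathcal N$. By (F1), $\mathcal N\simeq\mathcal D_A$.

Let $I\subsetneq A$ be an ideal and $P\ne0$ a projective of $\mathcal D$. The morphisms of $\mathcal M$ killed by $-\otimes_AA/I$ form a stable ideal. It does not contain the identity of $P\otimes A$, so it is zero. It contains the composite $Q\twoheadrightarrow P\otimes I\hookrightarrow P\otimes A$, where $Q$ is a projective cover. Hence $I=0$. So $\mathcal N$ is exact by (F2), and it is indecomposable by (2).

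Conversely, let $\mathcal N$ be exact and indecomposable, and let $f\ne0$ be a morphism between projectives. The image of $P\otimes f$ is $P\otimes\operatorname{im}f$, which is nonzero, projective and injective. So the stable ideal generated by $f$ contains the identity of a nonzero projective $Q$. By (F1), every projective is a summand of some $Y\otimes Q$. Thus $\operatorname{proj}\mathcal N$ is simple. ∎

The indecomposables of $\mathcal C$ are the graded Jordan blocks $M(\ell,h)$, for $1\le\ell\le n$ and $h\in G$. The block $M(\ell,h)$ has basis $m_i=x^im_0$, $0\le i<\ell$, with $|m_0|=h$. It is projective exactly when $\ell=n$. Put $S_h=M(1,h)$ and $M(0,h)=0$.

Tensoring with $S_a$ multiplies the label $h$ by $a$ on the corresponding side. For $1\le\ell<n$ we also have the familiar rule
$$M(2,a)\otimes M(\ell,b)\cong M(\ell+1,ab)\oplus M(\ell-1,gab).\tag{3}$$
To check it, give $m_i\otimes m'_j$ the additional degree $i+j\in\mathbb Z$. Then $x^{\ell+1}=0$ on the product, while
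$$x^\ell(m_0\otimes m_0')=\chi(a)^{\ell-1}(1+\zeta+\dots+\zeta^{\ell-1})\,m_1\otimes m'_{\ell-1}\ne0.$$
So the first block splits off. Its complement has dimension one in each of the degrees $1,\dots,\ell-1$. Since $\dim\ker x\le2$ on the product, the complement is the second block.

The character $\chi$ gives a pivotal structure on $\mathcal C$. The two dimensions of $M(\ell,h)$ are $\sum_{i<\ell}\chi(g^ih)^{\pm1}$, and they vanish exactly when $\ell=n$. By (F3), $\overline{\mathcal C}$ is a fusion category with simple objects $M(\ell,h)$, $\ell<n$.

**Lemma 2.** The bottom 2-representations of $\mathcal C$ are precisely the indecomposable semisimple $\overline{\mathcal C}$-module categories.

For the Taft category this appears in [P, §7.2].

*Proof.* By Lemma 1 for $\overline{\mathcal C}$, it suffices to show that negligible morphisms act by zero on a bottom 2-representation. Suppose they do not.

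The morphisms $b\circ(f\otimes M')\circ a$ with $f$ negligible then form a nonzero stable ideal. So $\mathrm{id}_M$ has this form, where $M\ne0$. Using (2), and replacing $f$ by $f\otimes Z$, we may assume $M'=M$. Substituting the equality $\mathrm{id}_M=b\circ(f\otimes \mathrm{id}_M)\circ a$ into itself shows that $\mathrm{id}_M$ factors through $f^{\otimes k}\otimes\mathrm{id}_M$ for every $k$.

Now $f^{\otimes k}$ is a composite of $k$ negligible morphisms. Each is the sum of a radical morphism and a morphism factoring through a projective. The radical of $\mathcal C$ is nilpotent, since $\mathcal C$ has finitely many indecomposables. So for large $k$, the morphism $f^{\otimes k}$ factors through a projective and acts by zero. This contradicts $M\ne0$. ∎

## 3. The semisimplification

Define polynomials by $P_0=0$, $P_1=1$ and $P_{j+1}(t)=tP_j(t)-P_{j-1}(t)$. Put $\delta=-q-q^{-1}$. Then $P_j(\delta)\ne0$ for $1\le j<n$, and $P_n(\delta)=0$.

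The Temperley–Lieb category is the $K$-linear monoidal category generated by an object $X$, a cup $\mathbf 1\to X\otimes X$ and a cap $X\otimes X\to\mathbf 1$, subject to the zigzag relations and the loop value $\delta$. We recall its standard properties [Tu, Ch. XII; EO2, §2].

The Jones–Wenzl idempotents $f_0,\dots,f_{n-1}$ are defined over $K$. Their images $X_j$ in the additive Karoubi envelope satisfy
$$X\otimes X_j\cong X_{j+1}\oplus X_{j-1}\qquad(0\le j\le n-2,\ X_{-1}=0).$$
Since cups and caps kill these idempotents, $\operatorname{Hom}(X_i,X_j)$ is zero for $i\ne j$ and is spanned by the identity for $i=j$.

Let $\mathcal V$ be the quotient of this envelope by the tensor ideal generated by $f_{n-1}$. It is a fusion category with simple objects $X_0,\dots,X_{n-2}$, graded by the parity of $j$.

Denote the simple objects of $\mathrm{Vec}_\Gamma^\omega$ by $K_a$. Grade $\mathcal V\boxtimes\mathrm{Vec}_\Gamma^\omega$ by giving $X_j\boxtimes K_a$ the degree $j+p(a)\in\mathbb Z/2$.

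**Proposition 3.** There is a tensor equivalence
$$(\mathcal V\boxtimes\mathrm{Vec}_\Gamma^\omega)_0\simeq\overline{\mathcal C},\qquad X_j\boxtimes K_a\mapsto M(j+1,s^{-j}a).$$

*Proof.* We work in $\mathcal C'=\mathcal C(\Gamma,g,\chi)$. Its semisimplification contains $\overline{\mathcal C}$ as a full tensor subcategory.

Let $V=M(2,s^{-1})$, with basis $v_-$ and $v_+=xv_-$, of degrees $s^{-1}$ and $s$. Define a cup by
$$1\mapsto v_+\otimes v_--q\,v_-\otimes v_+,$$
and a cap by
$$v_-\otimes v_+\mapsto1,\qquad v_+\otimes v_-\mapsto-q^{-1},\qquad v_\pm\otimes v_\pm\mapsto0.$$
These maps commute with $x$, satisfy the zigzag relations and have loop value $\delta$. They define a monoidal functor from the Temperley–Lieb category to $\mathcal C'$.

By (3) and induction, this functor sends $X_j$ to $M(j+1,s^{-j})$. That object is projective for $j=n-1$. So we obtain a tensor functor $F:\mathcal V\to\overline{\mathcal C'}$.

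For $a\in\Gamma$, consider
$$S_a\otimes V\to V\otimes S_a,\qquad 1\otimes v_\pm\mapsto r(a)^{\mp1}v_\pm\otimes1.$$
It preserves degrees because $s$ is central, and it commutes with $x$ because $r(a)^2=\chi(a)$. Give $v_\pm$ the weight $\pm1$. The iterate of this map on $V^{\otimes m}$ multiplies vectors of total weight $k$ by $r(a)^{-k}$. Cups and caps preserve weight. Hence we get isomorphisms
$$\beta_{a,Y}:S_a\otimes F(Y)\to F(Y)\otimes S_a$$
that are natural in $Y\in\mathcal V$ and compatible with tensor products in $Y$.

Identify $S_a\otimes S_b=S_{ab}$. Since $k\equiv m \pmod 2$, for $Y$ of parity $|Y|$ we have
$$(\beta_{a,Y}\otimes1)(1\otimes\beta_{b,Y})=\varepsilon(a,b)^{|Y|}\beta_{ab,Y}.\tag{4}$$

Send $Y\boxtimes K_a$, where $|Y|=p(a)$, to $F(Y)\otimes S_a$. Define the tensor structure by
$$1\otimes\beta_{a,Z}\otimes1:\ F(Y)\otimes S_a\otimes F(Z)\otimes S_b\to F(Y\otimes Z)\otimes S_{ab}.$$
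With a third factor $T\boxtimes K_c$, the two composites in the associativity axiom differ, by (4), by the sign $\varepsilon(a,b)^{|T|}=\omega(a,b,c)$. This is the associator of the source, so the functor is monoidal.

Finally, $s^{-j}a\in G$ exactly when $p(a)\equiv j$. So the functor induces a bijection onto the simple objects of $\overline{\mathcal C}$, and is an equivalence. ∎

## 4. Graded module categories over $\mathcal V$

A *Dynkin forest* is a finite graph $\Lambda$ whose components are ADE diagrams of Coxeter number $n$, together with a proper colouring $\Lambda_0\sqcup\Lambda_1$ of its vertices.

**Lemma 4.** A finite properly 2-coloured multigraph with adjacency matrix $B$ is a Dynkin forest if $P_n(B)=0$ and $P_j(B)$ has nonnegative entries for all $j\le n$.

*Proof.* The Perron–Frobenius eigenvalue $\lambda$ of a component is a root of $P_n$, so $\lambda<2$. The component has no loops, so it is an ADE diagram, and $\lambda=2\cos(\pi/h)$ for its Coxeter number $h$. We have $P_j(\lambda)=\sin(j\pi/h)/\sin(\pi/h)$. Thus $h\mid n$. If $h<n$, then $P_{h+1}(\lambda)=-1$, which contradicts nonnegativity. ∎

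**Lemma 5.** Every ADE diagram $\Delta$ of Coxeter number $n$ has $\operatorname{Aut}\Delta$-invariant vertex weights $w_i\in K^\times$ with $\sum_{j\sim i}w_j=\delta w_i$.

*Proof.* The diagram is a union of at most three paths starting at a common vertex $o$. Each path has at most $n-1$ vertices, counting $o$. Put $\lambda=2\cos(\pi/n)$ and normalise the real Perron–Frobenius eigenvector to be $1$ at $o$. It is $\operatorname{Aut}\Delta$-invariant. On a path with $a$ vertices, its entry at the $j$-th vertex from the tip is $P_j(\lambda)/P_a(\lambda)$.

The element $-q$ is a root of the cyclotomic polynomial $\Phi_{2n}$. Indeed, for even $n$ it has order $2n$, and for odd $n$ we have $\Phi_{2n}(-q)=\Phi_n(q)=0$. So there is a homomorphism $\mathbb Z[\exp(\pi i/n)]\to K$ sending $\lambda$ to $\delta$. It sends $P_1(\lambda),\dots,P_{n-1}(\lambda)$ to nonzero elements. Apply it to the eigenvector. ∎

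Fix these weights for each $\Delta$. They give weights on every Dynkin forest, preserved by all graph isomorphisms.

We now follow the construction of [EO2]. Let $\mathcal N(\Lambda)$ be the category of finite-dimensional vector spaces graded by the vertices of $\Lambda$. Its endofunctors are vector spaces graded by pairs of vertices. Let $X$ act by $\bigoplus_{i\sim j}K\xi_{ij}$, summed over ordered pairs of adjacent vertices, with cup and cap
$$1_i\mapsto\sum_{j\sim i}w_j\,\xi_{ij}\otimes\xi_{ji},\qquad \xi_{ij}\otimes\xi_{ji}\mapsto w_i^{-1}1_i.\tag{5}$$
The zigzag relations hold, and the loop value is $\delta$ by Lemma 5.

The object $X_{n-1}$ acts with matrix $P_n(B)$. This is zero, because $B$ is symmetric with eigenvalues of the form $2\cos(m\pi/n)$, $0<m<n$. So $\mathcal N(\Lambda)$ is a $\mathcal V$-module category. The colouring makes it *graded*: it is a sum $\mathcal N_0\oplus\mathcal N_1$, and the action adds degrees.

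Formula (5) is invariant under relabelling. Hence each graph isomorphism $\alpha:\Lambda\to\Lambda'$, whether or not it preserves colours, gives a module equivalence $T_\alpha$, and
$$T_\alpha T_{\alpha'}=T_{\alpha\alpha'}.\tag{6}$$
Because (6) holds strictly, diagram automorphisms will contribute no further 3-cocycle.

**Proposition 6.**

1. Every graded semisimple $\mathcal V$-module category is equivalent, as a graded module category, to some $\mathcal N(\Lambda)$.
2. Every module equivalence $\mathcal N(\Lambda)\to\mathcal N(\Lambda')$ is isomorphic to a unique $T_\alpha$.
3. The automorphisms of the module functor $T_\alpha$ are the functions $\pi_0(\Lambda)\to K^\times$.

*Proof.* (1) The matrix of $X$ is symmetric because $X$ is self-dual, and its graph is coloured by the grading. By Lemma 4 the graph is a Dynkin forest $\Lambda$.

Choose basis vectors $\xi_{ij}$, and write the cup as $1_i\mapsto\sum_j\gamma_{ij}\xi_{ij}\otimes\xi_{ji}$. The zigzag relations force $\gamma_{ij}\ne0$ and force the cap to be $\xi_{ij}\otimes\xi_{ji}\mapsto\gamma_{ji}^{-1}1_i$. The ratios $y_{ij}=\gamma_{ij}/\gamma_{ji}$ therefore satisfy
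$$y_{ij}y_{ji}=1,\qquad\sum_{j\sim i}y_{ij}=\delta.$$
On a forest this system has at most one solution: the equation at a leaf determines both variables on its edge, and we remove that edge and continue. Hence $y_{ij}=w_j/w_i$.

Rescaling $\xi_{ij}$ multiplies $\gamma_{ij}$ and $\gamma_{ji}$ by the same scalar and changes no other coefficient. So we can arrange $\gamma_{ij}=w_j$ on every edge, which is (5).

(2) An equivalence induces a graph isomorphism $\alpha$. After composing with $T_\alpha^{-1}$, we may assume its underlying functor is the identity. Its module structure is then determined by an automorphism $\xi_{ij}\mapsto t_{ij}\xi_{ij}$ of the action of $X$. Compatibility with the cup gives $t_{ij}t_{ji}=1$. On a forest, this implies $t_{ij}=b_i/b_j$ for some $b_i\in K^\times$. These scalars give an isomorphism with the identity module functor.

(3) A natural automorphism is a family of nonzero scalars $(b_i)$. It is compatible with the action of $X$ exactly when $b_i=b_j$ along each edge. ∎

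## 5. Proof of Theorem A

The next theorem holds for any finite group $\Gamma$, any surjection $p:\Gamma\to\mathbb Z/2$ and any 3-cocycle $\omega$.

A *$\Gamma$-forest* is a Dynkin forest with an action of $\Gamma$ by graph automorphisms such that $a\Lambda_i=\Lambda_{i+p(a)}$. A *twisting* on it is a function $\mu:\Gamma\times\Gamma\times\pi_0(\Lambda)\to K^\times$ satisfying
$$\mu(b,c,i)\,\mu(a,bc,i)=\omega(a,b,c)\,\mu(ab,c,i)\,\mu(a,b,ci).\tag{7}$$
This says $d\mu=\omega$ with coefficients in $(K^\times)^{\pi_0(\Lambda)}$. Write $[\mu]$ for the class of $\mu$ modulo coboundaries. The opposite associator convention for $\mathrm{Vec}_\Gamma^\omega$ would replace $\omega$ by $\omega^{-1}$ in (7); for (1) these coincide.

**Theorem 7.** Equivalence classes of semisimple module categories over $(\mathcal V\boxtimes\mathrm{Vec}_\Gamma^\omega)_0$ correspond bijectively to isomorphism classes of pairs $(\Lambda,[\mu])$. The simple objects are indexed by $\Lambda_0$, and $X_j\boxtimes K_a$ acts on $\mathbb Z\Lambda_0$ by $P_{j+1}(B)\,a$. The module category is indecomposable exactly when $\Gamma$ is transitive on $\pi_0(\Lambda)$.

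*Proof.* Put $\mathcal E=\mathcal V\boxtimes\mathrm{Vec}_\Gamma^\omega$. We first show that $\mathcal N\mapsto\mathcal N_0$ is a bijection from classes of graded semisimple $\mathcal E$-module categories to classes of semisimple $\mathcal E_0$-module categories. This is a simple case of categorical Clifford theory [Ga].

By (F1), a semisimple $\mathcal E_0$-module category is $(\mathcal E_0)_A$ for some algebra $A\in\mathcal E_0$. It is the even part of the graded module category $\mathcal E_A$. An odd invertible object $\mathbf 1\boxtimes K_a$ identifies the even and odd parts as categories, so $\mathcal E_A$ is semisimple. This proves surjectivity.

Given a graded $\mathcal N$, let $L$ be the sum of the simple objects of $\mathcal N_0$. Since $\operatorname{Hom}(Y\otimes L,L)=0$ for odd $Y$, the algebra $A=\underline{\operatorname{End}}(L)$ lies in $\mathcal E_0$. It equals the internal End computed over $\mathcal E_0$. By (F1), $\underline{\operatorname{Hom}}(L,-):\mathcal N\to\mathcal E_A$ is an equivalence, and it preserves degrees. So $\mathcal N_0$ determines $\mathcal N$. This proves injectivity. The bijection respects direct sums.

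Next, an $\mathcal E$-module structure on $\mathcal N$ is a $\mathcal V$-module structure together with a tensor functor from $\mathrm{Vec}_\Gamma^\omega$ to the category of $\mathcal V$-module endofunctors of $\mathcal N$. By Proposition 6(1) and (2), we may assume that $\mathcal N=\mathcal N(\Lambda)$ and that $K_a$ acts by $T_{\alpha(a)}$, for a homomorphism $\alpha:\Gamma\to\operatorname{Aut}\Lambda$. The action is graded exactly when $\Lambda$ is a $\Gamma$-forest.

By (6) and Proposition 6(3), the structure isomorphisms $T_{\alpha(a)}T_{\alpha(b)}\to T_{\alpha(ab)}$ are functions $\mu(a,b,-)$ on $\pi_0(\Lambda)$. Their associativity axiom is (7).

Finally, by Proposition 6(2), a graded equivalence between two such module categories has underlying $\mathcal V$-module functor $T_\theta$. Here $\theta$ is a colour-preserving, $\Gamma$-equivariant graph isomorphism. By Proposition 6(3), the isomorphisms commuting $T_\theta$ with the $K_a$ form a 1-cochain. The module functor axiom says exactly that its coboundary is the ratio of the two twistings. ∎

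*Proof of Theorem A.* By Lemma 2, Proposition 3 and Theorem 7, we must classify the pairs $(\Lambda,[\mu])$ with $\Gamma$ transitive on components, for the cocycle (1).

Choose a component $i$ and identify it with a diagram $\Delta$. Its stabiliser $H$ acts on it through a homomorphism $\varphi$, and it inherits a colouring $\kappa$. Then $(\Delta,H,\varphi)$ is a triple, and
$$\Lambda=\Gamma\times_H\Delta,\qquad\text{with }[t,v]\text{ of colour }p(t)+\kappa(v).$$
Conversely, this formula defines a $\Gamma$-forest for every triple and each of the two colourings $\kappa$.

By Shapiro's lemma, restricting to $H$ and evaluating at $i$ gives isomorphisms
$$H^k(\Gamma,(K^\times)^{\Gamma/H})\cong H^k(H,K^\times).$$
For $k=3$, this shows that a twisting exists if and only if $\Psi(H)\neq\emptyset$. For $k=2$, it shows that
$$[\mu]\mapsto\psi_i=\mu(-,-,i)|_{H\times H}$$
is a bijection of torsors onto $\Psi(H)$.

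It remains to account for the choices. Changing the identification with $\Delta$ conjugates $\varphi$ and transports $\kappa$. Replacing $i$ by $ti$, with the identification transported by $t\in\Gamma$, conjugates $(H,\varphi)$ by $t$ and adds $p(t)$ to $\kappa$.

To find the effect on $\psi$, let $a,b\in H$, write $a'=tat^{-1}$ and $b'=tbt^{-1}$, and put $\nu(a)=\mu(a',t,i)/\mu(t,a,i)$. Applying (7) to $(a',b',t)$, $(a',t,b)$ and $(t,a,b)$ gives the usual conjugation formula (compare [Na]):
$$\psi_{ti}(a',b')=\psi_i(a,b)\,\frac{\nu(a)\nu(b)}{\nu(ab)}\cdot\frac{\omega(a',t,b)}{\omega(a',b',t)\,\omega(t,a,b)}.$$
The function $\varepsilon(a,b)$ is symmetric and depends only on $\chi(a)$ and $\chi(b)$. So the last fraction equals $\varepsilon(a,b)^{p(t)}$, which is the coboundary of $r^{p(t)}$. Thus $t$ acts on the class of $\psi$ by ordinary conjugation.

In particular, the central element $s$ reverses $\kappa$ and fixes $(H,\varphi,\psi)$. We may therefore discard $\kappa$, and the remaining identifications are conjugation by $G\times\operatorname{Aut}\Delta$. This proves the bijection.

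Since $s$ exchanges $\Lambda_0$ and $\Lambda_1$, we have
$$|\Lambda_0|=\tfrac12[\Gamma:H]\,|\Delta|=|G||\Delta|/|H|.$$
Finally, the ADE diagrams with a colour-reversing automorphism are the $A_{2m}$, and these are also exactly the ones with odd Coxeter number. This gives the two explicit cases. ∎

## 6. Decategorification and the Taft category

*Proof of Theorem B.* By Proposition 3, the Grothendieck ring of $\overline{\mathcal C}$ is the even part of $K_0(\mathcal V)\otimes\mathbb Z\Gamma$. So every $\Gamma$-forest gives a NIM-module $\mathbb Z\Lambda_0$, whether or not it has a twisting. On this module,
$$M(\ell,h)\text{ acts by }P_\ell(B)\,s^{\ell-1}h.\tag{8}$$

Conversely, take a NIM-module with basis $\Lambda_0$. The objects $S_h$ act by permutation matrices, so $G$ acts on $\Lambda_0$. Form the $\Gamma$-set
$$\Lambda=\Gamma\times_G\Lambda_0=\Lambda_0\sqcup s\Lambda_0.$$
For $u,v\in\Lambda_0$, join $sv$ to $u$ by as many edges as the multiplicity of $u$ in $M(2,e)v$.

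The group $G$ preserves this graph, because the classes of $M(2,e)$ and $S_h$ commute. The element $s$ sends the pair $(sv,u)$ to $(gv,su)$. These pairs have the same number of edges, because $M(2,e)^*\cong M(2,g^{-1})$ and duals act by transposes. So $\Gamma$ acts by graph automorphisms.

By construction, $M(2,e)$ acts on $\mathbb Z\Lambda_0$ by $Bs$. Induction using (3) gives (8) for all $\ell\le n$. Since $B$ commutes with $s$, it follows that $P_\ell(B)$ is nonnegative on all of $\mathbb Z\Lambda$ and that $P_n(B)=0$. By Lemma 4, $\Lambda$ is a $\Gamma$-forest.

These two constructions are mutually inverse and respect direct sums. As in §5, the $\Gamma$-forests with one orbit of components correspond to conjugacy classes of triples. By Theorem 7, decategorification forgets $[\mu]$, that is, it forgets $\psi$. ∎

Both possible failures of bijectivity occur.

- Suppose $H^2(H,K^\times)\ne0$ for some $H\le G$, and take $\varphi$ trivial. The trivial class is not conjugate to a nontrivial one, so decategorification is not injective. Consequently, for even $n$ it is bijective if and only if $H^2(H,K^\times)=0$ for every $H\le G$.
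- Let $n$ be odd and $\operatorname{char}K\ne2$. Take $G=\langle g\rangle\times\langle t\rangle\cong\mathbb Z/n\times\mathbb Z/2$ with $\chi(t)=-1$. The element $h=s^nt$ has order two, and $\omega(h,h,h)=-1$. So the NIM-module with $H=\langle h\rangle$ has no categorification.

*Proof of Corollary C.* Here $\Gamma=\langle s\rangle\cong\mathbb Z/2n$, so $H^2(H,K^\times)=0$ for every subgroup $H$. If $n$ is even, every triple has $H\le G$, so $\omega|_H=1$. If $n$ is odd, $\chi(\Gamma)$ has odd order, so $\omega=1$. Thus $\Psi(H)$ is a single point for every triple, and Theorem B gives the bijection.

The "admissibility" condition of [P], that the generators act diagonalisably over $\mathbb C$, is automatic. The action matrices commute and are closed under transposition, so they are normal.

For odd $n$, the triples correspond to the $2\tau(n)$ subgroups of $\Gamma$. Every vertex of $\Lambda$ has stabiliser $H\cap G$ in $G$, so all classes are regular.

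For even $n$, write $H=\langle g^d\rangle$ with $d\mid n$. Then $\varphi$ is determined by $\sigma=\varphi(g^d)$, subject to $\sigma^{n/d}=1$. The $G$-orbit of a vertex $[t,v]$ has $d\,|\langle\sigma\rangle v|$ elements, and every $v\in\Delta$ occurs in some vertex of $\Lambda_0$. Since $\operatorname{Aut}\Delta$ fixes a vertex of $\Delta$, the class is regular exactly when $\sigma=1$.

A conjugacy class of elements of order $m\mid n$ contributes $\tau(n/m)$ values of $d$. For even $n$, the diagrams and their contributions are as follows.

| $\Delta$ | $n$ | $\operatorname{Aut}\Delta$ | number of classes |
|---|---|---|---|
| $A_1$ | $2$ | $1$ | $2$ |
| $A_{n-1}$ | $\ge4$ | $\mathbb Z/2$ | $\tau(n)+\tau(n/2)$ |
| $D_4$ | $6$ | $S_3$ | $4+2+2$ |
| $D_{n/2+1}$ | $\ge8$ | $\mathbb Z/2$ | $\tau(n)+\tau(n/2)$ |
| $E_6$ | $12$ | $\mathbb Z/2$ | $6+4$ |
| $E_7$ | $18$ | $1$ | $6$ |
| $E_8$ | $30$ | $1$ | $8$ |

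Summing gives part 3. ∎

## 7. The upper cell

An algebra in $\mathcal C$ is a $G$-graded algebra with an operator $x$ of degree $g$ such that $x^n=0$ and
$$x(ab)=(xa)b+\chi(|a|)\,a(xb).\tag{9}$$

Let $R$ be a twisted group algebra of a subgroup $H\le G$, with its natural $G$-grading. It is an algebra in $\mathcal C$ with $x=0$. Put
$$Z_R=\{z\in R_{g^{-n}}\mid az=\chi(|a|)^nza\text{ for all homogeneous }a\in R\}.$$
This space has dimension at most one. For $z\in Z_R$ define
$$A(R,z)=R\langle y\rangle/(ay-\chi(|a|)ya,\ y^n-z),\qquad |y|=g^{-1}.$$

In the Ore extension given by the first relations, $y^n-z$ commutes with $y$ and commutes up to a nonzero scalar with each homogeneous element of $R$. Hence $A(R,z)=\bigoplus_{j<n}y^jR$. The formula
$$x(y^ja)=(1+\zeta^{-1}+\dots+\zeta^{1-j})\,y^{j-1}a\qquad(a\in R)\tag{10}$$
satisfies (9) on the Ore extension and kills $y^n-z$. So it makes $A(R,z)$ an algebra in $\mathcal C$, with $\ker x=R$.

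For $t\in G$, a *$t$-isomorphism* is an algebra isomorphism $f:R\to R'$ with $f(R_h)=R'_{tht^{-1}}$ for all $h$.

**Theorem D.** The upper 2-representations of $\mathcal C$ are, up to equivalence, exactly the categories $\operatorname{proj}\mathcal C_R$ and $\operatorname{proj}\mathcal C_{A(R,z)}$. The two families are disjoint.

Two members of the first family are equivalent if and only if there is a $t$-isomorphism $R\to R'$ for some $t$. Two members of the second are equivalent if and only if there is a $t$-isomorphism $f$, for some $t$, with $f(z)=\chi(t)^nz'$.

*Proof.* **Reduction to algebras.** Call an algebra $A\in\mathcal C$ *right simple* if it is a simple object of $\mathcal C_A$. Applying (F1) to a simple object shows that every indecomposable exact module category is $\mathcal C_A$ with $A$ right simple.

Conversely, let $A$ be right simple. Then $\mathcal C_A$ is exact by (F2). Every nonzero module contains some $S_t$ as a subobject in $\mathcal C$, and so receives a nonzero map from the simple module $S_t\otimes A$. These are therefore all the simple modules, and $\mathcal C_A$ is indecomposable.

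It follows from (F1) that two right simple algebras $A,A'$ give equivalent module categories exactly when, for some $t$,
$$A'\cong\underline{\operatorname{End}}(S_t\otimes A)=S_t\otimes A\otimes S_{t^{-1}}.\tag{11}$$
The right side is $A$ with its grading conjugated by $t$ and with $x$ replaced by $\chi(t)x$. By Lemma 1, it remains to classify right simple algebras up to (11).

**The right simple algebras.** The algebras $R$ and $A(R,z)$ are right simple. Indeed, a nonzero subobject contains a nonzero homogeneous element of $\ker x=R$, and such an element is invertible.

Let $A$ be any right simple algebra and put $R=\ker x$. For homogeneous $0\ne a\in R$, the right ideal $aA$ is graded and $x$-stable. So $a$ is invertible, with inverse in $R$. Thus $R$ is a graded division algebra. Since $K$ is algebraically closed, $R=\bigoplus_{h\in H}Ku_h$ is a twisted group algebra.

Suppose $A\ne R$. Choose a homogeneous $b$ with $xb\ne0$ and $x^2b=0$. Then $b(xb)^{-1}$ belongs to
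$$Y=\{y\in A_{g^{-1}}\mid xy=1\}.$$
So $Y$ is an affine space over $R_{g^{-1}}$. The group $H$ acts on it by $h\cdot y=\chi(h)^{-1}u_hyu_h^{-1}$.

If $g\notin H$, then $Y$ is a point. If $g\in H$, then $Y$ is a line on which $g$ acts with linear part $\zeta^{-1}\ne1$. In that case $g$ has a unique fixed point, and $H$ fixes it because $g$ is central. In both cases there is a unique $y\in Y$ with $u_hy=\chi(h)yu_h$ for all $h\in H$.

This $y$ satisfies (10), by (9). The coefficient in (10) is nonzero for $0<j<n$. Induction on $j$ gives
$$\ker x^{j+1}=\ker x^j\oplus y^jR\qquad(j<n),$$
so $A=\bigoplus_{j<n}y^jR$. The coefficient vanishes for $j=n$, so $z=y^n$ lies in $R$, and hence in $Z_R$. Thus $A\cong A(R,z)$.

**Equivalences.** The operation (11) preserves the condition $x=0$, so the two families are disjoint, and the criterion for the first family follows. In the second family, isomorphisms of algebras in $\mathcal C$ preserve $R$ and, by uniqueness, $y$. They therefore correspond to graded isomorphisms $R\to R'$ taking $z$ to $z'$. The operation (11) replaces $y$ by $\chi(t)^{-1}y$, and hence $z$ by $\chi(t)^{-n}z$. This gives the second criterion. ∎

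Theorems A and D together list all simple finitary 2-representations of $\mathcal C(G,g,\chi)$ up to equivalence.
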